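\documentclass[a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\St}{\tilde{\Sigma}}
\newcommand{\dr}{\partial}
\newcommand{\nb}{\bar{\nabla}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\re}{Re}

\newtheorem{prop}{Proposition}[section]
\newtheorem{df}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\title{Maximal surfaces in anti-de Sitter 3-manifolds, without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

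\begin{abstract}
Krasnov and Schlenker proved that the globally hyperbolic anti-de Sitter
3-manifolds over a closed surface are parameterized, through their maximal
surfaces, by the cotangent bundle of Teichm\"uller space. We give a short proof
which includes the existence of the maximal surface. Under the mean curvature
flow of an arbitrary Cauchy surface, the maximum principle bounds the shape
operator and makes the speed decay exponentially. The flow therefore converges,
with no need for a convex core, barriers, a gradient estimate or harmonic maps.
The Gauss equation is then solved by a contraction, which also gives the
parameterization of maximal surfaces with particles of angles less than $\pi$.

\bigskip

\begin{center} {\bf R\'esum\'e} \end{center}

On donne une preuve courte du th\'eor\`eme de Krasnov et Schlenker qui
identifie l'espace des vari\'et\'es anti-de Sitter globalement hyperboliques de
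dimension 3 au cotangent de l'espace de Teichm\"uller. La surface maximale est
obtenue, sans barri\`eres, comme limite du flot de la courbure moyenne issu
d'une surface de Cauchy quelconque. L'\'equation de Gauss est r\'esolue par
contraction, y compris en pr\'esence de particules.
\end{abstract}

\tableofcontents

\section{Introduction, results}

\paragraph{AdS manifolds and Teichm\"uller space.}

Let $\Sigma$ be a closed oriented surface of genus at least $2$, and let
$\cT_\Sigma$ be its Teichm\"uller space. A point of $T^*\cT_\Sigma$ is an
isotopy class of pairs $(c,q)$, where $c$ is a conformal structure and $q$ is a
holomorphic quadratic differential (HQD). Let $\cM_\Sigma$ be the space of
globally hyperbolic maximal compact (GHMC) anti-de Sitter (AdS) metrics on
$\Sigma\times\R$, up to isotopy. Our subject is the central result of Krasnov
and Schlenker \cite[Theorem 3.8]{KS}.

\begin{thm} \label{tm:main}
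Every $M\in\cM_\Sigma$ contains a unique closed, embedded, space-like maximal
surface. Its second fundamental form is the real part of a HQD $q$ for the
conformal class $c$ of its induced metric, and the map
$$ \psi:\cM_\Sigma\rightarrow T^*\cT_\Sigma~,\qquad M\mapsto(c,q) $$
is a homeomorphism. Given $(c,q)$, there is a unique metric $g$ in the class $c$
such that $g$ and $\re q$ are the fundamental forms of a maximal surface in a
GHMC AdS manifold, and this manifold is unique.
\end{thm}

\paragraph{Particles.}

We also prove the version with conical singularities \cite[Theorem 5.11]{KS}.
It concerns the space $\cH_{\Sigma,\theta}$ of maximal surfaces in germs of AdS
cone-manifolds with angles $\theta=(\theta_1,\dots,\theta_n)$ (Definition
\ref{df:germs}), and the Teichm\"uller space $\cT_{\Sigma,n}$ with $n$ marked
points.

\begin{thm} \label{tm:cone}
Let $n\geq 0$ and $\theta_1,\dots,\theta_n\in(0,\pi)$. The map sending $(g,h)$
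to $(c,q)$, where $c$ is the conformal class of $g$ and $h=\re q$, is a
homeomorphism from $\cH_{\Sigma,\theta}$ to $T^*\cT_{\Sigma,n}$.
\end{thm}

The existence of maximal surfaces in cone-manifolds is left as a question in
\cite{KS}, and was later treated by Toulisse \cite{toulisse}. We do not consider
it here, nor the hyperbolic, de Sitter and Minkowski settings of \cite{KS}.

\paragraph{Earlier proofs.}

The hard part of Theorem \ref{tm:main} is the existence of the maximal surface.
In \cite{KS} it is quoted from Barbot, B\'eguin and Zeghib \cite{BBZ}. They
start from the description of $M$ due to Mess \cite{mess}, approximate the
boundary of the convex core by smooth barriers, and apply a theorem of Gerhardt
\cite{gerhardt}, which rests on a gradient estimate. In \cite{ABBZ} the barriers
come instead from the cosmological time. A second route, also followed in
\cite{KS}, combines the work of Mess with the existence of minimal Lagrangian
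diffeomorphisms \cite{labourie,schoen}. A third is to solve an asymptotic
Plateau problem \cite{BS,SST}. Each of these requires some global knowledge of
$M$ or of its boundary at infinity, followed by a substantial existence theorem.

\paragraph{The argument given here.}

Take any Cauchy surface, with shape operator $B$, and move it in the normal
direction with speed $H=\tr B$. A short computation gives
$$ (\dr_t-\Delta)B=(2-|B|^2)B-2HE~, $$
where $E$ is the identity. By the maximum principle, $B$ stays bounded and
$H=O(e^{-2t})$. The induced metric changes at a rate proportional to $H$, so it
stays comparable to the initial one; this replaces the gradient estimate. The
speed is integrable in time, so the surface converges; this replaces the
barriers. The same estimates show that $\psi$ is continuous.

In the language of 3d gravity, the flow is the evolution with lapse $H$ and zero
shift. It carries every solution of the constraints, within its gauge orbit, to
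the gauge $H=0$.

The only nonlinear existence result for elliptic or parabolic equations that we
quote is the short-time existence of the flow. The other inputs are linear
elliptic theory and the general facts on surfaces and spacetimes recalled in
section 2. No statement of \cite{KS} is used.

\paragraph{Related work, and origin of the tools.}

The closest work is that of Smoczyk \cite{smoczyk}. He moves a surface in an AdS
manifold by the Lagrangian angle of its Gauss map, shows by the maximum
principle that the speed decays exponentially, and obtains a maximal surface
without barriers. His flow is fully nonlinear, and the initial surface has to
satisfy $|\det B|<1$. Our point is that the ordinary mean curvature flow needs
no hypothesis on the initial surface, so that it proves Theorem \ref{tm:main}
directly.

The individual tools are classical. The Lorentzian mean curvature flow and its
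evolution equations are due to Ecker and Huisken \cite{EH}, and the flow is used
in AdS space in the appendix of \cite{BS}. The favourable sign of the cubic term
was exploited for maximal submanifolds in \cite{CY,ishihara}. Higher derivatives
are handled as in \cite{hamilton,shi}, and uniqueness as in \cite{BF}. In
section 4 the variational argument of \cite{KS} is replaced by sub- and
supersolutions, as in \cite{KW,wan,tamburelli}.

\section{Surfaces in GHMC AdS manifolds}

\subsection{Some background}

\paragraph{Equivariant surfaces.}

Let $AdS^3$ be the quadric $\langle x,x\rangle=-1$ in $\R^{2,2}$. An {\bf
equivariant surface} is a space-like immersion $x:\St\rightarrow AdS^3$ of the
universal cover of $\Sigma$ which is equivariant under a representation
$\rho:\pi_1\Sigma\rightarrow SO_0(2,2)$, its holonomy. We call $N$ the future
unit normal, and require the frame $\Phi=(x,N,\dr_1x,\dr_2x)$ to be positively
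oriented in oriented charts. The induced metric $g$, the shape operator $B$ and
the second fundamental form $h=g(B\cdot,\cdot)$ descend to $\Sigma$, and
\begin{equation} \label{eq:frame}
dN=dx\circ B~,\qquad \nabla dx=g\,x+h\,N~.
\end{equation}
The Codazzi and Gauss equations are
\begin{equation} \label{eq:gc}
d^\nabla B=0~,\qquad K=-1-\det B~.
\end{equation}
We set $H=\tr B$ and $\Delta=\tr\nabla^2$. The surface is {\bf maximal} if
$H=0$. (The opposite sign convention for $B$ only changes $q$ into $-q$.)

Let $\cD$ be the space of pairs $(g,B)$ on $\Sigma$, with $B$ self-adjoint,
which solve (\ref{eq:gc}); it carries the $C^\infty$ topology. Integrating the
linear system (\ref{eq:frame}) shows that each element of $\cD$ comes from an
equivariant surface, unique up to $SO_0(2,2)$. Once normalized at a point, this
surface depends continuously on $(g,B)$. Convergence of maps on $\St$ always
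means smooth convergence on compact sets.

\paragraph{GHMC manifolds.}

An AdS manifold is an oriented, time-oriented Lorentz 3-manifold of curvature
$-1$. It is GHMC if it contains a closed Cauchy surface, that is, a space-like
surface met exactly once by each inextendible time-like curve, and if it is
maximal with this property. An element of $\cM_\Sigma$ is such a manifold,
marked by an isotopy class of Cauchy embeddings of $\Sigma$. We need three
general facts.
\begin{itemize}
\item[(F1)] Each $(g,B)\in\cD$ is induced by a Cauchy embedding of $\Sigma$ in a
GHMC AdS manifold, which is unique up to an isometry respecting the embeddings
\cite{CBG}.
\item[(F2)] In a globally hyperbolic spacetime with a closed Cauchy surface,
every closed, connected, embedded space-like surface is a Cauchy surface
\cite{BILY}.
\item[(F3)] In a globally hyperbolic spacetime the time separation is finite
and continuous, and where it is positive it is realized by a time-like geodesic
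\cite[ch. 14]{oneill}.
\end{itemize}
By (F1) there is a surjective map $\ext:\cD\rightarrow\cM_\Sigma$. We write
$\ext(x)$ for the image of the data of an equivariant surface $x$. We give
$\cM_\Sigma$ the quotient topology; Remark \ref{rk:holonomy} shows that this is
also the topology defined by the holonomy.

\subsection{Two elementary lemmas}

\paragraph{Moving a surface does not change the manifold.}

\begin{lemma} \label{lm:path}
Along a continuous path $(x_t)$ of equivariant surfaces with the same holonomy
$\rho$, the manifold $\ext(x_t)$ is constant.
\end{lemma}

\begin{proof}
We show that it is locally constant. Let $M=\ext(x_s)$, let
$\iota:\Sigma\rightarrow M$ be the Cauchy embedding, and let $\tilde\iota$ be
its lift to the universal covers. Choose the developing map
$\dev:\tilde M\rightarrow AdS^3$ so that $\dev\circ\,\tilde\iota=x_s$. It is a
$\rho$-equivariant local isometry.

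For $t$ close to $s$, inverting $\dev$ locally over a compact fundamental domain
gives a unique map $\tilde\iota_t$ close to $\tilde\iota$ with
$\dev\circ\,\tilde\iota_t=x_t$. By uniqueness it extends equivariantly to $\St$.
It descends to a map $\Sigma\rightarrow M$ which is $C^1$-close to $\iota$,
hence an embedding isotopic to $\iota$, and which induces the data of $x_t$.
This is a Cauchy embedding by (F2), so $\ext(x_t)=M$ by (F1).
\end{proof}

\paragraph{Uniqueness of the maximal surface.}

\begin{lemma} \label{lm:unique}
A GHMC AdS manifold contains at most one closed, embedded, space-like maximal
surface.
\end{lemma}

\begin{proof}
Let $S\neq S'$ be two connected such surfaces. They are Cauchy surfaces by (F2),
so, up to exchanging them, some future time-like curve goes from $S$ to $S'$. By
(F3) there is a longest one. It is a geodesic of length $\ell>0$, orthogonal to
$S$ and $S'$.

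Let $e_1,e_2$ be parallel orthonormal fields along this geodesic, normal to it.
Vary it in the direction $e_i$, keeping its endpoints on $S$ and $S'$. Since the
curvature is $-1$, the second variation of the length is
$$ \ell+h'(e_i,e_i)-h(e_i,e_i)~, $$
where $h,h'$ are the second fundamental forms of $S,S'$. Both variations are
non-positive, but their sum is $2\ell>0$, a contradiction.
\end{proof}

\section{Maximal surfaces from the mean curvature flow}

We consider families of equivariant surfaces with fixed holonomy which solve
\begin{equation} \label{eq:flow}
\dr_tx=HN~.
\end{equation}
For a closed space-like surface in a Lorentz manifold, this equation has a
unique smooth solution for a short time \cite{EH,gerhardt-book}. Applying this
in $\ext(x_0)$ and composing with the developing map, we see that each
equivariant surface $x_0$ is the starting point of a solution, defined on a
maximal interval $[0,t_*)$.

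\begin{thm} \label{tm:flow}
For every $x_0$ we have $t_*=\infty$, and $x_t$ converges as
$t\rightarrow\infty$ to a maximal equivariant surface $x_\infty$ with the same
holonomy. For each $m$ and each compact $\Omega\subset\St$ there is a constant
$C$ such that
\begin{equation} \label{eq:bounds}
g_t\geq C^{-1}g_0~,\qquad \|\dr_tx_t\|_{C^m(\Omega)}\leq Ce^{-2t}~.
\end{equation}
The same $C$ can be used for all initial surfaces in a sequence converging to an
equivariant surface.
\end{thm}

\subsection{The basic estimate}

\begin{lemma} \label{lm:evol}
Along the flow, $\dr_tg=2Hh$, $\dr_tN=dx(\nabla H)-Hx$, and
\begin{equation} \label{eq:B}
(\dr_t-\Delta)B=(2-|B|^2)B-2HE~.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating (\ref{eq:flow}) gives
\begin{equation} \label{eq:dx}
\dr_t\,dx=dH\otimes N+H\,dx\circ B~,
\end{equation}
whence the formula for $\dr_tg$. The formula for $\dr_tN$ follows by
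differentiating $\langle N,N\rangle=-1$, $\langle N,x\rangle=0$ and
$\langle N,dx\rangle=0$. Now differentiate $dN=dx\circ B$ in time and take
tangential parts. This yields $\hess H-HE=HB^2+\dr_tB$.

On the other hand, using the Codazzi equation twice and commuting derivatives
once gives the Simons identity $\Delta B=\hess H+K(2B-HE)$. With the Gauss
equation we obtain
$$ (\dr_t-\Delta)B=(1+\det B)(2B-HE)-H(E+B^2)~. $$
Substituting $B^2=HB-(\det B)E$ and $|B|^2=H^2-2\det B$ gives (\ref{eq:B}).
\end{proof}

\begin{cor} \label{cr:basic}
On $[0,t_*)$,
$$ |B|^2\leq\max\big(2,\max_\Sigma|B_0|^2\big)~,\qquad
|H|\leq e^{-2t}\max_\Sigma|H_0|~. $$
\end{cor}

\begin{proof}
Let $w=e^{2t}H$. Since $|B|^2=\tr(B^2)$, equation (\ref{eq:B}) and its trace
give
\begin{equation} \label{eq:w}
(\dr_t-\Delta)|B|^2\leq 2|B|^2(2-|B|^2)~,\qquad (\dr_t-\Delta)w=-|B|^2w~.
\end{equation}
Both bounds follow from the maximum principle on the closed surface $\Sigma$.
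\end{proof}

\subsection{Convergence}

What remains is routine. In this subsection, constants are independent of
$t\in[0,t_*)$. Each of them is controlled by finitely many derivatives of the
initial surface and a lower bound on its metric. This gives the last assertion
of Theorem \ref{tm:flow}.

\paragraph{Higher derivatives.}

\begin{lemma} \label{lm:higher}
The metrics $g_t$ are uniformly equivalent to $g_0$. The tensors $g$, $g^{-1}$,
$B$ and $w=e^{2t}H$ are bounded in each $C^m$ norm defined by $g_0$.
\end{lemma}

\begin{proof}
By Corollary \ref{cr:basic}, $|\dr_tg|_{g_t}\leq Ce^{-2t}$. This is integrable,
which proves the first statement.

Let $Z=(B,w)$ and $Q_m=|\nabla^mZ|^2$, with norms and connection those of $g_t$.
We show by induction that $Q_m$ is bounded; for $m=0$ this is Corollary
\ref{cr:basic}. By (\ref{eq:B}) and (\ref{eq:w}), $(\dr_t-\Delta)Z$ is a
polynomial in $Z$. So are $\dr_tg$ and $K$. Writing $*$ for a linear combination
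of contractions, we have for any tensor $Y$
$$ (\dr_t-\Delta)\nabla Y=\nabla(\dr_t-\Delta)Y+\nabla(\dr_tg)*Y+\nabla K*Y
+K*\nabla Y~. $$
Hence $(\dr_t-\Delta)\nabla^mZ$ is a sum of terms
$\nabla^{j_1}Z*\dots*\nabla^{j_r}Z$ with $j_1+\dots+j_r=m$. If
$Q_0,\dots,Q_{m-1}$ are bounded, there is therefore a constant $C>0$ such that
$$ (\dr_t-\Delta)Q_m\leq C(1+Q_m)~,\qquad (\dr_t-\Delta)Q_{m-1}\leq-2Q_m+C~. $$
Then $F=Q_m+CQ_{m-1}$ satisfies
$$ (\dr_t-\Delta)F\leq-CQ_m+C+C^2\leq-CF+C'~, $$
so $F$ is bounded by the maximum principle. This completes the induction.

It remains to replace $\nabla$ by the connection $\nb$ of $g_0$. Let
$\Gamma=\nabla-\nb$. For any tensor $Y$, $\nb^mY$ is linear in
$Y,\dots,\nabla^mY$, with coefficients which are polynomials in
$\Gamma,\dots,\nb^{m-1}\Gamma$. Take $Y=\dr_t\Gamma=e^{-2t}\nabla(w*B)$, all of
whose $\nabla$-derivatives are $O(e^{-2t})$. If $\Gamma,\dots,\nb^{m-1}\Gamma$
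are bounded, then $\dr_t\nb^m\Gamma=O(e^{-2t})$, so $\nb^m\Gamma$ is bounded
too. Thus all the $\nb^m\Gamma$ are bounded, and we conclude by taking
$Y=g,g^{-1},B,w$.
\end{proof}

\paragraph{The limit surface.}

\begin{proof}[Proof of Theorem \ref{tm:flow}]
In a chart of $\St$, consider the frame $\Phi=(x,N,\dr_1x,\dr_2x)$ as a
$4\times4$ matrix. By (\ref{eq:flow}), (\ref{eq:dx}) and the formula for
$\dr_tN$,
$$ \dr_t\Phi=\Phi A~, $$
where the non-zero entries of $A$ are, up to sign, $H$ and the components of
$dH$, $\nabla H$ and $HB$. By Lemma \ref{lm:higher}, $A=O(e^{-2t})$ in each
$C^m$ norm on compact sets. By Gronwall's inequality $\Phi$ is bounded in these
norms, and so $\dr_t\Phi=O(e^{-2t})$. This proves (\ref{eq:bounds}) on
$[0,t_*)$.

Consequently $x_t$ converges smoothly, as $t\rightarrow t_*$, to a
$\rho$-equivariant map with values in $AdS^3$. Its induced metric is at least
$C^{-1}g_0$, so it is an equivariant surface. If $t_*$ were finite, we could
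restart the flow from this surface. The two pieces would join smoothly, since
(\ref{eq:flow}) expresses time derivatives in terms of space derivatives,
contradicting the choice of $t_*$. So $t_*=\infty$, and the limit is maximal by
Corollary \ref{cr:basic}.
\end{proof}

\begin{cor} \label{cr:exist}
Every $M\in\cM_\Sigma$ contains a unique closed, embedded, space-like maximal
surface, and it is a Cauchy surface.
\end{cor}

\begin{proof}
Write $M=\ext(x_0)$. Lemma \ref{lm:path}, applied to $(x_t)_{t\in[0,\infty]}$,
shows that $M=\ext(x_\infty)$. So the data of $x_\infty$ are induced by a Cauchy
embedding in $M$. Uniqueness is Lemma \ref{lm:unique}.
\end{proof}

\section{Maximal surfaces from HQDs, with or without particles}

Fix distinct points $p_1,\dots,p_n\in\Sigma$ and angles $\theta_i\in(0,\pi)$.
Let $\Sigma'=\Sigma\setminus\{p_1,\dots,p_n\}$ and
$\beta_i=\theta_i/2\pi-1$. Only the case $n=0$ is needed for Theorem
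\ref{tm:main}.

\subsection{Reduction to a scalar equation}

A {\bf cone metric} in a conformal class $c$ on $\Sigma$ is a smooth conformal
metric on $\Sigma'$ which has the form $e^{2v}|z|^{2\beta_i}|dz|^2$ near $p_i$.
Here $z$ is a holomorphic coordinate centered at $p_i$, and $v$ is continuous.

\begin{df} \label{df:germs}
$\cH_{\Sigma,\theta}$ is the space of pairs $(g,h)$, up to isotopies fixing the
$p_i$, where $g$ is a cone metric and $h=g(B\cdot,\cdot)$ is a symmetric form on
$\Sigma'$ such that $\tr B=0$, equations (\ref{eq:gc}) hold, and $\det B$ is
bounded. Its topology comes from smooth convergence of $(g,h)$ on compact
subsets of $\Sigma'$ and of the conformal structures on $\Sigma$. For $n=0$ we
write $\cH_\Sigma$.
\end{df}

Recall that the cotangent space of $\cT_{\Sigma,n}$ at $c$ consists of the HQDs
on $\Sigma'$ with at most simple poles at the $p_i$.

\paragraph{The Codazzi equation.}

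We start with an observation of Hopf \cite{hopf}. In a holomorphic coordinate,
a traceless symmetric form is $h=\re q$ with $q=\varphi\,dz^2$, and the Codazzi
equation reads $\dr_{\bar z}\varphi=0$. Moreover $\det B=-|q|_g^2$, where
$|q|_g=|\varphi|/\mu$ if $g=\mu|dz|^2$. Since $-2<2\beta_i<-1$, the function
$|q|_g$ is bounded near $p_i$ exactly when $q$ has at most a simple pole there.
So the map of Theorem \ref{tm:cone} is well defined and continuous, and only the
Gauss equation remains to be solved.

\paragraph{A reference metric.}

Each class $c$ contains a cone metric $g_0$ whose curvature $K_0$ lies between
two negative constants. To see this, let $\hat g$ be a smooth metric in $c$, and
let $g_1=\sigma_1\hat g$ be a cone metric equal to $|z|^{2\beta_i}|dz|^2$ near
each $p_i$. Then $\sigma_1\in L^s$ for some $s>1$. The curvature $K_1$ is
bounded, and its mean $\bar K$ is negative by the Gauss-Bonnet formula. The
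linear equation $\hat\Delta v=\sigma_1(K_1-\bar K)$ has a solution
$v\in W^{2,s}\subset C^0(\Sigma)$, and $g_0=e^{2v}g_1$ has curvature
$\bar Ke^{-2v}$.

We write $g_0=\sigma\hat g$, and from now on $\Delta=\sigma^{-1}\hat\Delta$ is
the Laplacian of $g_0$.

\paragraph{The Gauss equation.}

Let $k=|q|_{g_0}$. The cone metrics in $c$ are the metrics $g=e^{2u}g_0$, with
$u$ continuous on $\Sigma$ and smooth on $\Sigma'$. Such a metric has curvature
$e^{-2u}(K_0-\Delta u)$, while $\det B=-k^2e^{-4u}$. The Gauss equation is
therefore
\begin{equation} \label{eq:gauss}
\Delta u=f(u)~,\qquad f(u):=e^{2u}-k^2e^{-2u}+K_0~.
\end{equation}

\subsection{Solution by a contraction}

\begin{lemma} \label{lm:gauss}
Let $a\geq1$ be such that $-a\leq K_0\leq-1/a$ and $k^2\leq a$. Then
(\ref{eq:gauss}) has a unique bounded smooth solution on $\Sigma'$. It extends
continuously to $\Sigma$, and $1/a\leq e^{2u}\leq2a$.
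\end{lemma}

\begin{proof}
Let $\lambda=6a^2$. For $\phi\in L^\infty$, the equation
$(\lambda-\Delta)u=\phi$, that is,
$(\lambda\sigma-\hat\Delta)u=\sigma\phi$, has a unique weak solution
$u=R\phi\in H^1(\Sigma)$. This follows from the Lax-Milgram theorem, because
$\sigma$ is in $L^s$ and is bounded below by a positive constant. Testing the
equation against $(\lambda u-\sup\phi)^+$ and $(\inf\phi-\lambda u)^+$ gives
\begin{equation} \label{eq:R}
\inf\phi\leq\lambda R\phi\leq\sup\phi~.
\end{equation}
Then $\hat\Delta u\in L^s$, so $R\phi$ is continuous on $\Sigma$.

Define constants $u_\pm$ by $e^{2u_-}=1/a$ and $e^{2u_+}=2a$. Then
$f(u_-)\leq0\leq f(u_+)$, and $2/a\leq\dr_uf\leq\lambda$ on $[u_-,u_+]$. So, at
each point, $u\mapsto\lambda u-f(u)$ is non-decreasing and
$(\lambda-2/a)$-Lipschitz on $[u_-,u_+]$, with values in
$[\lambda u_-,\lambda u_+]$. By (\ref{eq:R}), the map
$$ u\mapsto R\big(\lambda u-f(u)\big) $$
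is a contraction of $\{u\in C^0(\Sigma)~:~u_-\leq u\leq u_+\}$ into itself. Its
fixed point solves (\ref{eq:gauss}), and is smooth on $\Sigma'$ by elliptic
regularity.

Let $u,u'$ be two bounded solutions. Since $f$ is strictly increasing,
$\Delta(u-u')>0$ where $u>u'$. Thus $(u-u')^+$ is bounded and subharmonic on
$\Sigma'$. It extends to a subharmonic function on $\Sigma$, so it is constant,
and the strict inequality forces this constant to be $0$. By symmetry $u=u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:cone}]
The map is continuous, and it is bijective by Lemma \ref{lm:gauss}. To see that
its inverse is continuous, consider a convergent sequence in
$T^*\cT_{\Sigma,n}$. Beltrami differentials supported away from the $p_i$
provide local charts of $\cT_{\Sigma,n}$. So we can choose representatives
$(J_j,q_j)$ and $(J,q)$ such that the complex structures $J_j$ converge smoothly
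to $J$ and equal $J$ on a fixed neighbourhood of the $p_i$, while
$q_j\rightarrow q$ smoothly on compact subsets of $\Sigma'$.

Let $g_0$ be a reference metric for $J$. For $J_j$ we use
$\frac12(g_0+g_0(J_j\cdot,J_j\cdot))$, which converges smoothly to $g_0$ and
equals it near the $p_i$. The holomorphic functions $zq_j/dz^2$ are uniformly
bounded near $p_i$, by the maximum principle. Hence Lemma \ref{lm:gauss} applies
with the same $a$ for all large $j$, and the solutions $u_j$ are uniformly
bounded. By interior elliptic estimates, every subsequence has a further
subsequence converging smoothly on compact subsets of $\Sigma'$. The limit is a
bounded solution of (\ref{eq:gauss}) for $(J,q)$, so it is the unique one. Thus
the whole sequence converges to this solution.
\end{proof}

\section{The parameterization of GHMC AdS manifolds}

\begin{proof}[Proof of Theorem \ref{tm:main}]
By Corollary \ref{cr:exist} and (F1), $\ext$ induces a continuous bijection
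$\cH_\Sigma\rightarrow\cM_\Sigma$. By Theorem \ref{tm:cone} with $n=0$,
$\cH_\Sigma$ is homeomorphic to $T^*\cT_\Sigma$. Together with Lemma
\ref{lm:gauss}, this proves all the assertions except the continuity of $\psi$.

We have to show that $\psi\circ\ext$ is continuous on the metrizable space
$\cD$. Take a convergent sequence in $\cD$, and realize it by equivariant
surfaces $x^j\rightarrow x$. Their holonomies converge to the holonomy $\rho$ of
$x$, since the holonomy of $\gamma$ sends the frame at $p$ to the frame at
$\gamma p$. Let $x^j_t$, $t\in[0,\infty]$, be the flow starting from $x^j$. By
(\ref{eq:bounds}),
$$ \|x^j_t-x^j_s\|_{C^m(\Omega)}\leq C\,|e^{-2t}-e^{-2s}|~, $$
with $C$ independent of $j$.

By the Arzel\`a-Ascoli theorem, every subsequence has a further subsequence
along which these paths converge to a continuous path $(y_t)_{t\in[0,\infty]}$
of $\rho$-equivariant maps. These maps are space-like immersions, by the uniform
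lower bound on the metrics in (\ref{eq:bounds}). Moreover $y_0=x$, and
$y_\infty$ is maximal. By Lemma \ref{lm:path}, $x^j_\infty$ is the maximal
surface of $\ext(x^j)$ and $y_\infty$ is the maximal surface of $\ext(x)$. So
$\psi(\ext(x^j))\rightarrow\psi(\ext(x))$ along this further subsequence, and
therefore along the whole sequence.
\end{proof}

\paragraph{The topology defined by the holonomy.}

Mess \cite{mess} proved that an element of $\cM_\Sigma$ is determined by the
conjugacy class of its holonomy, and this is often used to define the topology
of $\cM_\Sigma$. His result is needed only for the following comparison.

\begin{remark} \label{rk:holonomy}
The quotient topology on $\cM_\Sigma$ coincides with the topology defined by the
holonomy.
\end{remark}

\begin{proof}
We have seen that the holonomy is continuous on $\cD$. Conversely, let $M_j$ and
$M=\ext(x)$ have holonomies $\rho_j\rightarrow\rho$, where $x$ is
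$\rho$-equivariant. (If holonomies are taken modulo $\pm\mathrm{Id}$, lift them
to converging representations in $SO_0(2,2)$.) Choose $\chi\in C^\infty_c(\St)$
whose translates under $\pi_1\Sigma$ add up to $1$, and set
$$ \xi^j(p)=\sum_{\gamma\in\pi_1\Sigma}\chi(\gamma^{-1}p)\,\rho_j(\gamma)\,
x(\gamma^{-1}p)~. $$
Then $\xi^j$ is $\rho_j$-equivariant and converges to $x$. For large $j$,
$x^j=\xi^j/\sqrt{-\langle\xi^j,\xi^j\rangle}$ is thus an equivariant surface
with holonomy $\rho_j$, and $x^j\rightarrow x$. Since the holonomy determines
the manifold, $M_j=\ext(x^j)$. So $M_j\rightarrow M$ in the quotient topology.
\end{proof}

\begin{thebibliography}{ABBZ12}

\bibitem[ABBZ12]{ABBZ}
L.~Andersson, T.~Barbot, F.~B\'eguin, and A.~Zeghib.
\newblock Cosmological time versus CMC time in spacetimes of constant curvature.
\newblock {\em Asian J. Math.}, 16:37--88, 2012.

\bibitem[BBZ07]{BBZ}
T.~Barbot, F.~B\'eguin, and A.~Zeghib.
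\newblock Constant mean curvature foliations of globally hyperbolic spacetimes
locally modelled on $AdS_3$.
\newblock {\em Geom. Dedicata}, 126:71--129, 2007.

\bibitem[BF76]{BF}
D.~Brill and F.~Flaherty.
\newblock Isolated maximal surfaces in spacetime.
\newblock {\em Comm. Math. Phys.}, 50:157--165, 1976.

\bibitem[BILY78]{BILY}
R.~Budic, J.~Isenberg, L.~Lindblom, and P.~Yasskin.
\newblock On the determination of Cauchy surfaces from intrinsic properties.
\newblock {\em Comm. Math. Phys.}, 61:87--95, 1978.

\bibitem[BS10]{BS}
F.~Bonsante and J.-M. Schlenker.
\newblock Maximal surfaces and the universal Teichm\"uller space.
\newblock {\em Invent. Math.}, 182:279--333, 2010.

\bibitem[CBG69]{CBG}
Y.~Choquet-Bruhat and R.~Geroch.
\newblock Global aspects of the Cauchy problem in general relativity.
\newblock {\em Comm. Math. Phys.}, 14:329--335, 1969.

\bibitem[CY76]{CY}
S.-Y. Cheng and S.-T. Yau.
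\newblock Maximal space-like hypersurfaces in the Lorentz-Minkowski spaces.
\newblock {\em Ann. of Math.}, 104:407--419, 1976.

\bibitem[EH91]{EH}
K.~Ecker and G.~Huisken.
\newblock Parabolic methods for the construction of spacelike slices of
prescribed mean curvature in cosmological spacetimes.
\newblock {\em Comm. Math. Phys.}, 135:595--613, 1991.

\bibitem[Ger83]{gerhardt}
C.~Gerhardt.
\newblock $H$-surfaces in Lorentzian manifolds.
\newblock {\em Comm. Math. Phys.}, 89:523--553, 1983.

\bibitem[Ger06]{gerhardt-book}
C.~Gerhardt.
\newblock {\em Curvature Problems}.
\newblock International Press, 2006.

\bibitem[Ham82]{hamilton}
R.~Hamilton.
\newblock Three-manifolds with positive Ricci curvature.
\newblock {\em J. Differential Geom.}, 17:255--306, 1982.

\bibitem[Hop51]{hopf}
H.~Hopf.
\newblock \"Uber Fl\"achen mit einer Relation zwischen den Hauptkr\"ummungen.
\newblock {\em Math. Nachr.}, 4:232--249, 1951.

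\bibitem[Ish88]{ishihara}
T.~Ishihara.
\newblock Maximal spacelike submanifolds of a pseudo-Riemannian space of
constant curvature.
\newblock {\em Michigan Math. J.}, 35:345--352, 1988.

\bibitem[KS07]{KS}
K.~Krasnov and J.-M. Schlenker.
\newblock Minimal surfaces and particles in 3-manifolds.
\newblock {\em Geom. Dedicata}, 126:187--254, 2007. arXiv:math/0511441.

\bibitem[KW74]{KW}
J.~Kazdan and F.~Warner.
\newblock Curvature functions for compact 2-manifolds.
\newblock {\em Ann. of Math.}, 99:14--47, 1974.

\bibitem[Lab92]{labourie}
F.~Labourie.
\newblock Surfaces convexes dans l'espace hyperbolique et
${\mathbb C}P^1$-structures.
\newblock {\em J. London Math. Soc.}, 45:549--565, 1992.

\bibitem[Mes07]{mess}
G.~Mess.
\newblock Lorentz spacetimes of constant curvature.
\newblock {\em Geom. Dedicata}, 126:3--45, 2007.

\bibitem[O'N83]{oneill}
B.~O'Neill.
\newblock {\em Semi-Riemannian Geometry}.
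\newblock Academic Press, 1983.

\bibitem[Sch93]{schoen}
R.~Schoen.
\newblock The role of harmonic mappings in rigidity and deformation problems.
\newblock In {\em Complex geometry (Osaka, 1990)}, pages 179--200. Dekker, 1993.

\bibitem[Shi89]{shi}
W.-X. Shi.
\newblock Deforming the metric on complete Riemannian manifolds.
\newblock {\em J. Differential Geom.}, 30:223--301, 1989.

\bibitem[Smo11]{smoczyk}
K.~Smoczyk.
\newblock Evolution of spacelike surfaces in anti-de Sitter space by their
Lagrangian angle.
\newblock arXiv:1107.1836, 2011.

\bibitem[SST23]{SST}
A.~Seppi, G.~Smith, and J.~Toulisse.
\newblock On complete maximal submanifolds in pseudo-hyperbolic space.
\newblock arXiv:2305.15103, 2023.

\bibitem[Tam19]{tamburelli}
A.~Tamburelli.
\newblock Wild globally hyperbolic maximal anti-de Sitter structures.
\newblock arXiv:1901.00129, 2019.

\bibitem[Tou13]{toulisse}
J.~Toulisse.
\newblock Maximal surfaces in anti-de Sitter 3-manifolds with particles.
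\newblock arXiv:1312.2724, 2013.

\bibitem[Wan92]{wan}
T.~Y.-H. Wan.
\newblock Constant mean curvature surface, harmonic maps, and universal
Teichm\"uller space.
\newblock {\em J. Differential Geom.}, 35:643--657, 1992.

\end{thebibliography}

\end{document}
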